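\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mfi}{\mathbf{i}}
\newcommand{\mfm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
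\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Twisted cubes and degree bounds for value semigroups of Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bott-Samelson variety, Newton-Okounkov bodies, twisted cubes, Khovanskii bases}
\subjclass[2020]{Primary: 14M15; Secondary: 20G05, 52B20}

\begin{abstract}
Harada and Yang showed that, for a reduced word and a line bundle satisfying their condition \textbf{(P)}, a Newton-Okounkov body of the Bott-Samelson variety is a twisted cube whose semigroup is generated in degree one. We prove that, for every word, \textbf{(P)} is necessary and sufficient for their description of the body. We then bound the degrees of the generators for all nef line bundles. For a fixed group, the worst degree is exponential in the length of the longest alternating subword, with upper and lower bounds valid for every word. For reduced words we also give a bound independent of the group, optimal up to a logarithmic factor in the exponent.
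\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines what becomes of the main theorem of Harada and Yang \cite[Theorem 3.4]{HY} when its hypotheses are removed. Let $G$ be a simply connected complex semisimple group. A word $\mfi=(i_1,\dots,i_n)$ in its simple roots and a multiplicity list $\mfm\in\Z^n_{\ge0}$ define a Bott-Samelson variety $Z_\mfi$ and a nef line bundle $L_{\mfi,\mfm}$. The prefixes of $\mfi$ define a flag of subvarieties, and hence a value semigroup $S(\mfi,\mfm)$ and a Newton-Okounkov body $\Delta(\mfi,\mfm)$. Assuming that $\mfi$ is reduced and that $(\mfi,\mfm)$ satisfies a positivity condition \textbf{(P)}, Harada and Yang reach two conclusions. The body is an explicit lattice polytope $P(\mfi,\mfm)$, which is a twisted cube of Grossberg and Karshon \cite{GK}, and the semigroup is generated in degree one.

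Condition \textbf{(P)} is restrictive; Lee \cite{Lee} characterized it combinatorially. Without it, Merz, Schmitz and Sepp\"anen \cite{MSS} obtained finite generation and polyhedrality for reduced words. Fujita \cite{Fu} computed the bodies of a different, highest-term valuation for all words. The two valuations give the same bodies on Schubert varieties, by Fujita and Oya \cite{FO}, and under \textbf{(P)}, by \cite{HY2}. Generation in degree one can fail even in type $A$, as Steinert's example of a half-integral vertex shows \cite{St}. We know of no earlier explicit bound on the degrees of the generators, that is, on the degrees needed in a Khovanskii basis.

Let $g(\mfi,\mfm)$ be the least $g$ such that $S(\mfi,\mfm)$ is generated in degrees at most $g$, and put $g(\mfi)=\sup_\mfm g(\mfi,\mfm)$. Let $a(\mfi)$ be the greatest length of a subword $i,j,i,j,\dots$ of $\mfi$ with $i,j$ adjacent in the Dynkin diagram. Subwords need not be consecutive and a single letter counts, so $1\le a(\mfi)\le n$. The following statement collects Theorems~\ref{thm:cube}, \ref{thm:simple}, \ref{thm:fixed}, \ref{thm:reduced}, \ref{thm:lower} and~\ref{thm:lowerA}.

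\begin{theorem*}
Let $\mfi$ be any word of length $n\ge1$, reduced or not.
\begin{enumerate}
\item For $\mfm\in\Z^n_{\ge0}$, we have $\Delta(\mfi,\mfm)=P(\mfi,\mfm)$ if and only if \textbf{(P)} holds, and then $g(\mfi,\mfm)=1$. If $\mfi$ is reduced and $L_{\mfi,\mfm}$ is ample, then $\Delta(\mfi,\mfm)$ is a simple polytope if and only if \textbf{(P)} holds strictly.
\item There is a constant $C$, depending only on $G$, such that
\[2^{\lfloor a(\mfi)/10\rfloor}\le g(\mfi)\le C^{a(\mfi)}.\]
\item If $\mfi$ is reduced, then $g(\mfi)\le(36\,n^{3/2})^n$, whatever the group. There is an absolute constant $c>0$ such that $g(\mfi)\ge2^{cn}$ for every reduced word of the longest element for $SL(r+1,\C)$, once $r$ is large.
\end{enumerate}
The lower bounds already hold for ample line bundles.
\end{theorem*}

Thus the first conclusion of Harada and Yang holds exactly under \textbf{(P)}, while the second extends to a degree bound for all nef line bundles. For each group, (2) gives the right order of the exponent word by word. In (3) a factor $\log n$ separates the two exponents, and we have not been able to remove it. Nor do we classify the pairs with $g(\mfi,\mfm)=1$, although we do find the groups for which every reduced word has $g(\mfi)=1$ (Corollary~\ref{cor:groups}).

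The proofs run as follows. After the preliminaries of Section~\ref{sec:prelim}, we identify the values of sections with Fujita's string parameters in Section~\ref{sec:values}. This is only a tool: it is the Bott-Samelson analogue of \cite{FO}, and we deduce it from a theorem of Kashiwara. It places $\Delta(\mfi,\mfm)$ between two explicit polytopes, which leads to (1) in Section~\ref{sec:cube}. Section~\ref{sec:upper} contains the upper bounds. For a fixed group we replace each run of equal letters by boundedly many variables. For reduced words we bound the facet normals by Ehrhart reciprocity, an idea that Steinert \cite{St} used to study reflexivity. In Section~\ref{sec:lower} we encode linear systems in vertices of $\Delta(\mfi,\mfm)$ to obtain large denominators. (Unbounded denominators in weight slices of Gelfand-Tsetlin polytopes were found by De Loera and McAllister \cite{DM}.) Examples are in Section~\ref{sec:examples}.

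\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We keep the notation of \cite{HY} where possible.
\begin{itemize}
\item $G$ has rank $r$, Borel subgroup $B$, simple roots $\al_i$, fundamental weights $\varpi_i$ and longest Weyl group element $w_0$. We put $\rho=\sum\varpi_i$.
\item Given $(\mfi,\mfm)$, we put $\be_k=\al_{i_k}$ and $\la_k=m_k\varpi_{i_k}$. We write $\mfm>0$ if all $m_k$ are positive.
\item $k^-$ is the largest $l<k$ with $i_l=i_k$. A condition involving $k^-$ is void if there is no such $l$.
\item $\ee_1,\dots,\ee_n$ is the standard basis of $\R^n$, and $\one=\sum\ee_k$.
\end{itemize}
Define affine functions on $\R^n$ by
\[A_k(x)=\sum_{j\ge k,\ i_j=i_k}m_j-\sum_{j>k}\pair{\be_j}{\be_k}x_j,\qquad
A'_k(x)=m_{k^-}-\sum_{k^-<j<k}\pair{\be_j}{\be_k}x_j.\]
We have $A'_k\ge m_{k^-}$ on $\R^n_{\ge0}$, and
\begin{equation}\label{eq:identity}
A_{k^-}=(A_k-x_k)+(A'_k-x_k).
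\end{equation}
Let $P[k]$ be the set of $(x_k,\dots,x_n)$ with $0\le x_j\le A_j$ for all $j\ge k$, so that $P[n+1]$ is a point. Put $P=P(\mfi,\mfm)=P[1]$. \textbf{Condition (P)} says that $A_k\ge0$ on $P[k+1]$ for every $k$. It holds \textbf{strictly} if $A_k>0$ on $P[k+1]$ for every $k$.

\subsection{Bott-Samelson varieties}
Let $Z_\mfi=(P_{\be_1}\times\dots\times P_{\be_n})/B^n$, and let $L_{\mfi,\mfm}$ be the line bundle given by $\la_1,\dots,\la_n$. It is globally generated, and it is ample exactly when $\mfm>0$ \cite{LT}. With Chevalley generators $E_i,F_i$, we use the coordinates $t\mapsto[\exp(t_1F_{i_1}),\dots,\exp(t_nF_{i_n})]$. The divisor $X_k=\{p_k\in B\}$ has local equation $t_k=0$.

Let $\prec$ be the lexicographic order on $\Z^n_{\ge0}$ which compares $x_n$ first, then $x_{n-1}$, and so on. For a nonzero section $s$ of any line bundle, $\nu(s)$ is the $\prec$-least exponent in a local expansion of $s$. This is the valuation of \cite{HY} with its entries listed in reverse, so their superscript ``op'' disappears. The number of values on a space of sections equals its dimension. Put
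\[S_d=\nu\big(H^0(Z_\mfi,L_{\mfi,d\mfm})\setminus0\big),\qquad S(\mfi,\mfm)=\{(d,x):d\ge1,\ x\in S_d\}.\]
The body $\Delta=\Delta(\mfi,\mfm)$ is the closure of $\bigcup_d S_d/d$. We define $\Delta(L)$ in the same way for any effective divisor class $L$. Multiplication of sections gives $\Delta(L)+\Delta(L')\subseteq\Delta(L+L')$ and $\Delta(dL)=d\Delta(L)$.

\subsection{Crystals and root operators}
All crystals are those of finite-dimensional modules, and $b_\la$ denotes a highest weight element of weight $\la$. The operator $\tf_i$ acts on the first factor of $c\otimes b$ if $\varphi_i(c)>\eps_i(b)$, and on the second factor otherwise.

\begin{lemma}\label{lem:crystal}
Assume that the crystal elements below are nonzero.
\begin{enumerate}
\item $\eps_i(b_\la\otimes b)=\max\{0,\eps_i(b)-\pair{\la}{\al_i}\}$, and if this is positive then $\te_i$ acts on $b$.
\item If $\tf_i^x(c\otimes b)=c'\otimes b'$, then $\varphi_i(b')=\min\{\varphi_i(b),\varphi_i(c'\otimes b')\}$.
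\item If $j\ne i$, then $\eps_i(b)+y\pair{\al_j}{\al_i}\le\eps_i(\tf_j^yb)\le\eps_i(b)$.
\item If $i,j$ are adjacent, then $\eps_i(\tf_j^y\tf_i^xb_\la)\le\max\{0,x+y\pair{\al_j}{\al_i}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are the tensor product rule. For the rest we use the path model \cite{Li1}, with $h_i(t)=\pair{\pi(t)}{\al_i}$. There $\eps_i(\pi)=-\min h_i$ and
\[(\tf_j^y\pi)(t)=\pi(t)-\min\big\{y,\ \min_{s\ge t}h_j(s)-\min h_j\big\}\,\al_j,\]
which gives (3). For (4), start from $\pi(t)=t\la$ and put $\xi=\min\{x,t\pair{\la}{\al_i}\}$. After applying $\tf_i^x$, the function $h_j$ is nondecreasing and at least $\xi$. After applying $\tf_j^y$ we therefore have $h_i\ge-\xi-\pair{\al_j}{\al_i}\min\{y,\xi\}$, and (4) follows.
\end{proof}

Call a map \textbf{tropical} if its components are built from the coordinates using $+$, $-$ and $\max$. Its graph is a finite union of rational polyhedral cones. Fix a reduced word $(j_1,\dots,j_N)$ for $w_0$. The string parameters of $b$ are the exponents obtained by applying $\te_{j_1},\te_{j_2},\dots$ in turn, each as often as possible. The \textbf{state} $z(b)\in\Z^{r+N}$ consists of $\wt b$ and these parameters.

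\begin{lemma}\label{lem:tropical}
The number $\eps_i(b)$ and the states of $\tf_i^xb$, $\te_i^xb$ (when nonzero) and $b_\la\otimes b$ are given by tropical functions of $z(b)$, $x$ and $\la$. These functions depend only on $G$ and $i$.
\end{lemma}

\begin{proof}
The string parameters for two reduced words of $w_0$ are related by a tropical map which is independent of the highest weight; see \cite[\S2]{Li2} or \cite[\S5]{BZ}. For a word beginning with $i$, the first parameter is $\eps_i$, and $\te_i,\tf_i$ change only that parameter. This proves all claims but the last. By Lemma~\ref{lem:crystal}(1), the parameters of $b_\la\otimes b$ are computed by $N$ such operations on $b$.
\end{proof}

We need the following results of Lusztig and Kashiwara on global bases $\GG(b)$ of modules over the quantum group. They are stated in \cite[\S\S2.7, 2.8]{Ka2}, and the second is proved in \cite{Ka1}.

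\begin{theorem}\label{thm:kashiwara}
Let $M$ be a tensor product of finite-dimensional simple modules $V_q(\la)$. Then $M$ has a global basis, and the following hold.
\begin{enumerate}
\item In $V_q(\la)\otimes M$ we have $\GG(b_\la\otimes b)=v_\la\otimes\GG(b)$.
\item Let $N\subseteq M$ be $E_i$-stable and spanned by the $\GG(b)$ with $b$ in a set $\mathcal N$. Then $\te_i\mathcal N\subseteq\mathcal N\cup\{0\}$, and $\sum_sF_i^sN$ is spanned by the $\GG(b)$ with $b\in\bigcup_s\tf_i^s\mathcal N\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Semigroups of polytopes}
For a nonempty rational polytope $Q\subset\R^p$, put $S(Q)=\{(d,y):d\ge1,\ y\in dQ\cap\Z^p\}$. The next facts are standard.

\begin{lemma}\label{lem:polytope}
\begin{enumerate}
\item Suppose $Q=\{y:My\le c\}$, where $M$ and $c$ are integral and the rows of $M$ have Euclidean norm at most $H$. Then $S(Q)$ is generated in degrees at most $(2H)^p$.
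\item If a vertex of $Q$ has denominator $q$, then every generating set of $S(Q)$ contains an element of degree at least $q$.
\item Suppose $S(Q)$ is generated in degree one and $A$ is an integral affine function with $A\ge0$ on $Q$. Then the semigroup of $\{(t,y):y\in Q,\ 0\le t\le A(y)\}$ is generated in degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Cramer's rule and Hadamard's inequality, the primitive vectors on the extremal rays of the cone over $Q$ have degree at most $H^p$. Any element of $S(Q)$ is a nonnegative combination of at most $p+1$ of them. Removing the integer parts of the coefficients leaves degree less than $(p+1)H^p\le(2H)^p$.

(2) If $v$ is the vertex, every summand of $(q,qv)$ lies on the ray through $(1,v)$.

(3) In degree $d$, write $y$ as a sum of $d$ lattice points $y^j\in Q$. Then write $t$ as a sum of integers $t^j\in[0,A(y^j)]$.
\end{proof}

\section{Values of sections and string parameters}\label{sec:values}

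Given $x\in\Z^n$, let $b_{n+1}$ be the element of the trivial crystal, and put
\[\tau_k=b_{\la_k}\otimes b_{k+1},\qquad b_k=\tf_{i_k}^{x_k}\tau_k,\qquad b(x)=b_1.\]

\begin{definition}
The vector $x$ is \textbf{admissible} for $\mfm$ if, for $k=n,\dots,1$ in turn,
\[\eps_{i_k}(b_{k+1})\le m_k\qquad\text{and}\qquad0\le x_k\le A_k(x).\]
\end{definition}

The first inequality says that $\te_{i_k}\tau_k=0$. It implies $A_k(x)=\varphi_{i_k}(\tau_k)\ge0$. The second then gives $b_k\ne0$, $\eps_{i_k}(b_k)=x_k$ and $\varphi_{i_k}(b_k)=A_k-x_k$. In particular $b(x)$ determines $x$. The elements $b(x)$ are standard tableaux in the sense of \cite{LLM}, and $x$ is the generalized string parameter of $b(x)$ in the sense of \cite{Fu}.

\begin{proposition}\label{prop:values}
The set $S_d$ consists of the vectors which are admissible for $d\mfm$.
\end{proposition}

\begin{proof}
We may take $d=1$. Let $\Omega$ be the set of admissible vectors. Using divided powers, put
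\[v(x)=F_{i_1}^{(x_1)}\big(v_{\la_1}\otimes F_{i_2}^{(x_2)}(v_{\la_2}\otimes\cdots\otimes F_{i_n}^{(x_n)}v_{\la_n})\big).\]
By \cite[Theorem 6]{LLM}, the space of sections is dual to the span of the $v(x)$. A section $s$ has the expansion $\sum_xs(v(x))t^x$ \cite[\S2]{Fu}. Hence $x\in S_1$ if and only if $v(x)$ is not in the span of the $v(y)$ with $y\prec x$.

Define $v_q(x)$ by the same formula for the quantum group. For an initial segment $I$ of $(\Z^n_{\ge0},\prec)$, let $N(I)$ be the span of the $v_q(y)$ with $y\in I$. Since $E_iv_q(y)$ is a combination of the $v_q(y-\ee_k)$, this space is stable under every $E_i$. We show by induction on $n$ that
\begin{equation}\label{eq:span}
N(I)=\operatorname{span}\{\GG(b(y)):y\in I\cap\Omega\}.
\end{equation}
The case $n=0$ is trivial. Suppose first that $I=\Z_{\ge0}\times I'$. Then $N(I)=\sum_sF_{i_1}^s(v_{\la_1}\otimes N(I'))$. By induction and Theorem~\ref{thm:kashiwara}, this is spanned by the $\GG(b)$ with $b$ in an $i_1$-string whose head is $b_{\la_1}\otimes b(y')$ for some admissible $y'\in I'$. This is \eqref{eq:span}.

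Every other initial segment has the form $I=\{y\preceq(x_1,x')\}$. Let $N^-\subseteq N^+$ be the spaces just treated for $I'=\{y'\prec x'\}$ and $I'=\{y'\preceq x'\}$. The quotient $N^+/N^-$ is spanned by the $v_q(s,x')$, $s\ge0$, and these have distinct weights. So $N(I)/N^-$ is the sum of the weight spaces with $s\le x_1$. The quotient also has the basis of weight vectors $\GG(b(s,x'))$ with $(s,x')\in\Omega$. This proves \eqref{eq:span}.

Rank cannot increase under specialization to $q=1$. Thus the $v(y)$ with $y\in I$ span a space of dimension at most $|I\cap\Omega|$. By \cite[Theorem 1]{Fu}, each $t^y$ with $y\in\Omega$ is the highest term of a section for the lexicographic order $t_1>\dots>t_n$. By triangularity, the $v(y)$ with $y\in\Omega$ are linearly independent. So the dimension is exactly $|I\cap\Omega|$ for every $I$, and $S_1=\Omega$.
\end{proof}

\begin{corollary}\label{cor:cone}
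The pairs $(x,\mfm)$ with $x$ admissible for $\mfm$ are the lattice points of a rational polyhedral cone $\mathcal C\subset\R^n\times\R^n_{\ge0}$. Its fiber over $\mfm$ is $\Delta(\mfi,\mfm)$, and $S(\mfi,\mfm)=S(\Delta(\mfi,\mfm))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tropical}, these pairs are the lattice points of a finite union $\mathcal C$ of rational polyhedral cones. By Proposition~\ref{prop:values} they are closed under addition. Hence $\mathcal C$ is convex, and the rest follows.
\end{proof}

We compare $\Delta$ with the two polytopes
\[P^-=\{x\in P:x_k\le m_{k^-}\text{ for all }k\},\qquad P^+=\{x\in P:x_k\le A'_k(x)\text{ for all }k\}.\]

\begin{lemma}\label{lem:sandwich}
We have $P^-\subseteq\Delta\subseteq P^+$. Moreover, suppose that $0\le x_j\le A_j$ and $x_j\le m_{j^-}$ for all $j>k$. Then $A_k(x)\ge0$, and $(0,\dots,0,x_{k+1},\dots,x_n)\in P^-$.
\end{lemma}

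\begin{proof}
Suppose that the admissibility conditions hold at all positions after $l$. We apply Lemma~\ref{lem:crystal}(1),(3). If the letter $i_l$ does not occur after $l$, then $\eps_{i_l}(b_{l+1})=0$. If $l=k^-$, then $\eps_{i_l}(b_k)=x_k$ gives
\[x_k-(A'_k-m_l)\le\eps_{i_l}(b_{l+1})\le x_k.\]
This proves both inclusions for lattice points, and scaling $\mfm$ proves them in general. In the last statement, $A_k\ge m_k$ if $i_k$ does not occur after $k$. Otherwise $A_k\ge0$ by \eqref{eq:identity}. We can therefore set $x_k=0$ and repeat.
\end{proof}

In particular, for $\mfm>0$ the body $\Delta$ agrees with $\R^n_{\ge0}$ near the origin. Hence $\mathcal C$ has dimension $2n$.

\section{Newton-Okounkov bodies which are twisted cubes}\label{sec:cube}

\begin{theorem}\label{thm:cube}
For any word $\mfi$ and any $\mfm\in\Z^n_{\ge0}$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \textbf{(P)} holds.
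\item[(b)] $A_k\le m_{k^-}$ on $P[k+1]$, for every $k$.
\item[(c)] $\Delta=P$.
\item[(d)] $S_d=dP\cap\Z^n$ for some $d\ge2$.
\end{enumerate}
If they hold, then $S_d=dP\cap\Z^n$ for all $d$, the polytope $P$ is a lattice polytope, and $g(\mfi,\mfm)=1$.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is a computation from \cite[\S2]{HY}. Extend a point of $P[k+1]$ by $x_k=A_k$ and by $x_j=0$ for $k^-<j<k$. By (a) the result lies in $P[k^-+1]$, so $0\le A_{k^-}=m_{k^-}-A_k$.

Assume (b). Then Lemma~\ref{lem:sandwich} gives (a), and also $P^-=\Delta=P$. Corollary~\ref{cor:cone} gives $S_d=dP\cap\Z^n$ for all $d$. Repeated use of Lemma~\ref{lem:polytope}(3) gives $g(\mfi,\mfm)=1$, so $P$ is a lattice polytope.

Now suppose that (b) fails. Let $k$ be the largest index where it fails, and put $l=k^-$. The suffix starting at $k+1$ satisfies (b), so $P[k+1]$ is a lattice polytope. It therefore has a lattice point with $A_k\ge m_l+1$. By the maximality of $k$ and Lemma~\ref{lem:sandwich}, the extension $x^0$ of this point by zeros lies in $P^-$. For $d\ge2$ put
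\[x=x^0+(m_l+1/d)\,\ee_k.\]
We check that $x\in P$. Clearly $x_k\le A_k$. If $j<k$ and $i_j\ne i_k$, then $A_j(x)\ge A_j(x^0)\ge0$. By \eqref{eq:identity}, $A_l(x)=A_k-m_l-2/d\ge0$, and $A_j(x)\ge A_l(x)$ at the earlier occurrences $j$ of $i_k$. So $dx\in dP\cap\Z^n$. But $x_k>m_l=A'_k(x)$, so $x\notin P^+$. Thus (c) and (d) both fail.
\end{proof}

One might hope that outside \textbf{(P)} the body is a cube with different inequalities. For reduced words and ample bundles this never happens.

\begin{theorem}\label{thm:simple}
Let $\mfi$ be reduced and $\mfm>0$. If \textbf{(P)} holds strictly, then $\Delta$ is a smooth lattice polytope and a combinatorial cube. Otherwise $\Delta$ is not a simple polytope.
\end{theorem}

\begin{proof}
If \textbf{(P)} holds strictly, then $\Delta=P$ is a combinatorial cube. At each vertex the facet normals form a triangular matrix with diagonal entries $\pm1$, so it is smooth.

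For the converse, we first show that $\Delta$ is not simple if some $k$, with $l=k^-$, has these three properties:
\begin{enumerate}
\item[(i)] some point of $\Delta$ has $x_k=A_k=A'_k$;
\item[(ii)] some rational point of $\Delta$ has $x_1=\dots=x_l=0$ and $x_k=A_k<A'_k$;
\item[(iii)] $A_l(0)\le m_{l^-}$.
\end{enumerate}
Since $\Delta\subseteq P^+$, the equations in (i) hold at a vertex. There $x_l=A_l=0$ by \eqref{eq:identity}. Suppose this vertex is simple. Every affine function that vanishes there and is nonnegative on $\Delta$ is then a unique nonnegative combination of the $n$ facet functions at the vertex, one of which is $x_l$. Let $c$ and $c'$ be the coefficients of $x_l$ in $A_k-x_k$ and $A'_k-x_k$. On $\Delta$ we get
\[A_k-x_k\ge cx_l,\qquad A'_k-x_k\ge c'x_l.\]
Also $c+c'\ge1$, by \eqref{eq:identity} and $A_l-x_l\ge0$. At the point in (ii) we have $A_l>0$, and we may increase $x_l$ slightly without leaving $\Delta$. Indeed, after scaling, this increases no $\eps_i$ with $i\ne i_l$ by Lemma~\ref{lem:crystal}(1),(3), and the condition at $l^-$ is met because $m_{l^-}>0$. Hence $c=0$ and $c'\ge1$. But $A_l(0)\ee_l\in P^-$ by (iii), and there $A'_k-x_k=m_l<A_l(0)=x_l$. This is a contradiction.

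Suppose now that \textbf{(P)} does not hold strictly. By \eqref{eq:identity}, some $A_k$ takes a value at least $m_{k^-}$ on $P[k+1]$. We find an index with the three properties.

\emph{Case 1: $A_k(0)<m_{k^-}$ for all $k$.} Take the largest $k$ for which $A_k$ reaches $m_{k^-}$ on $P[k+1]$. Choose a point of $P[k+1]$ with $A_k=m_{k^-}$, and extend it by $x_k=A_k$ and by zeros. The result lies in $P^-$ and gives (i). The point $A_k(0)\ee_k\in P^-$ gives (ii), and (iii) holds by assumption.

\emph{Case 2: $A_k(0)\ge m_{k^-}$ for some $k$.} Take the least such $k$. As $\mfi$ is reduced, there is $j$ with $k^-<j<k$ and $i_j$ adjacent to $i_k$. Put $\kappa=-\pair{\be_j}{\be_k}$ and $\kappa'=-\pair{\be_k}{\be_j}$. We claim that $s\ee_j+t\ee_k\in\Delta$ whenever
\[0\le t\le A_k(0),\qquad0\le s\le A_j(0)+\kappa't,\qquad t\le m_{k^-}+\kappa s,\qquad s\le m_{j^-}.\]
After scaling, we may take $s,t$ integral. Then $b_j=\tf_{i_j}^s\tf_{i_k}^tb_\la$ for some $\la$. By Lemma~\ref{lem:crystal}, it has $\eps_{i_j}=s$ and $\eps_{i_k}\le\max\{0,t-\kappa s\}$, and all other $\eps_i$ vanish. So the conditions at $j^-$ and $k^-$ hold. At every other position $p$ we have $\eps_{i_p}(b_{p+1})=0$, which proves the claim.

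Consider $y(t)=(A_j(0)+\kappa't)\ee_j+t\ee_k$ for $0\le t\le A_k(0)$. By the minimality of $k$, we have $A_j(0)<m_{j^-}$, and (iii) holds for $k$, and for $j$ if $j^-$ exists. If $A_j(0)+\kappa't=m_{j^-}$ for some such $t$, then $y(t)$ and $y(0)$ give (i) and (ii) for the index $j$. Otherwise $y(A_k(0))$ gives (ii) for the index $k$, and lowering its $j$-th coordinate to $(A_k(0)-m_{k^-})/\kappa$ gives (i).
\end{proof}

\section{Upper bounds for the degrees of generators}\label{sec:upper}

\subsection{A fixed group}

\begin{theorem}\label{thm:fixed}
There is a constant $C=C(G)$ such that $g(\mfi,\mfm)\le C^{a(\mfi)}$ for all $\mfi$ and all $\mfm\in\Z^n_{\ge0}$.
\end{theorem}

Given $x\in S_d$, we construct a linear system with $O(a(\mfi))$ unknowns and rows of bounded norm, together with a solution in degree $d$. The system is chosen so that any splitting of this solution lifts to a splitting of $x$.

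\begin{proof}
\emph{Step 1: few runs.} Suppose $\be_k$ and $\be_{k+1}$ are orthogonal. Then
\[b_k=\tf_{i_k}^{x_k}\tf_{i_{k+1}}^{x_{k+1}}(b_{\la_k}\otimes b_{\la_{k+1}}\otimes b_{k+2}),\]
the two operators commute, and the conditions at $k$ and $k+1$ do not affect each other. So interchanging these positions in $\mfi$, $\mfm$ and $x$ preserves admissibility. It also preserves $a(\mfi)$.

A \emph{run} is a maximal block of equal consecutive letters. Using such interchanges, make the number of runs minimal. Between two successive runs of $i$ there is then a neighbor of $i$. Since $i$ has at most three neighbors, $R$ runs of $i$ give $a(\mfi)\ge2(R-1)/3+1$. Hence there are at most $\frac32r\,a(\mfi)$ runs in all.

\emph{Step 2: the effect of a run.} Fix $x\in S_d$, and form $b_k,\tau_k$ for $d\mfm$. Consider a run of the letter $i$ in positions $p,\dots,q$. Put
\[b=b_{q+1},\quad h=\pair{\wt b}{\al_i},\quad M_k=m_k+\dots+m_q,\quad y_k=x_k+\dots+x_q,\quad y_{q+1}=0,\]
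and define
\begin{equation}\label{eq:summary}
Y=y_{p+1},\qquad\sigma=\max\big(\{-dm_q\}\cup\{y_k+y_{k+1}-dM_k:p<k\le q\}\big).
\end{equation}
We have $A_k-x_k=h+dM_k-y_k-y_{k+1}$ and $h\ge-\eps_i(b)$. So admissibility along the run is equivalent to the two sets of conditions
\begin{gather}
y_{k+1}\le y_k\le y_{k+1}+dm_{k-1}\qquad(p<k\le q),\label{eq:inner}\\
\eps_i(b)\le dm_q,\qquad\sigma\le h,\qquad0\le x_p\le h+dM_p-2Y.\label{eq:outer}
\end{gather}
Write $\tau_p=c\otimes\tf_i^sb$. By Lemma~\ref{lem:crystal}(2), $\varphi_i(\tf_i^sb)$ is the minimum of $\varphi_i(b)$ and the numbers $A_k-x_k$ with $p<k\le q$. Hence $s=\max\{0,\eps_i(b)+\sigma\}$. The element $c$ has weight $dM_p\varpi_i-(Y-s)\al_i$, so $\te_jc=0$ for $j\ne i$. Also $\eps_i(c)\le\eps_i(\tau_p)=0$. Thus $c$ is a highest weight element, and Lemma~\ref{lem:tropical} gives
\begin{equation}\label{eq:state}
z(b_p)=\Phi_i(z(b),x_p,Y,\sigma,dM_p)
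\end{equation}
for a tropical map $\Phi_i$ depending only on $G$ and $i$.

Conditions \eqref{eq:outer} and \eqref{eq:state} say that $(z(b),z(b_p),x_p,Y,\sigma,dM_p,dm_q)$ lies in a finite union of rational polyhedral cones depending only on $G$ and $i$. Fix integral inequalities for these cones once and for all. Choose a cone containing our point, and record its inequalities.

\emph{Step 3: the interior of a run.} Let $\Gamma$ be the infinite dihedral group of maps $y\mapsto y+jd$ and $y\mapsto\sigma-y+jd$, with $j\in\Z$. It has the fundamental interval $I=[\sigma/2,(\sigma+d)/2]$. For $p<k\le q+1$ write $y_k=\gamma_k(\eta_k)$ with $\gamma_k\in\Gamma$ and $\eta_k\in I\cap\Z$. List the four numbers $\min_k\eta_k$, $\eta_{p+1}$, $\eta_{q+1}$, $\max_k\eta_k$ in nondecreasing order as $\eta^1,\dots,\eta^4$. Record the linear conditions
\begin{equation}\label{eq:fold}
\sigma\le2\eta^1\le2\eta^2\le2\eta^3\le2\eta^4\le\sigma+d,\qquad\gamma_{p+1}(\eta_{p+1})=Y,\qquad\gamma_{q+1}(\eta_{q+1})=0.
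\end{equation}

Suppose that $(d,\sigma,Y,\eta^1,\dots,\eta^4)$ is the sum of two integral solutions of \eqref{eq:fold}, denoted by $'$ and $''$, with $d',d''>0$. We show that $y$ splits accordingly. Put $J=[\eta^1,\eta^4]\cap\Z$. Interpolating with steps $0$ and $1$, choose nondecreasing maps $\phi',\phi'':J\to\Z$ such that
\[\phi'+\phi''=\mathrm{id},\qquad\phi'(\eta^j)=(\eta^j)',\qquad\phi''(\eta^j)=(\eta^j)''.\]
For $\gamma\in\Gamma$, let $\gamma'$ be given by the same formula with $(d',\sigma')$ in place of $(d,\sigma)$. Extend $\phi'$ to $\Gamma J$ by $\phi'(\gamma\eta)=\gamma'\phi'(\eta)$, and extend $\phi''$ likewise. This is well defined: if $\eta$ is an endpoint of $I$, then the corresponding inequality in \eqref{eq:fold} is an equality in both summands. The extensions still sum to the identity. They are nondecreasing, because the order of the intervals $\gamma I$ does not depend on $(d,\sigma)$.

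Put $y'_k=\phi'(y_k)$ and $y''_k=\phi''(y_k)$. Then $y'_{q+1}=0$ and $y'_{p+1}=Y'$, and likewise for $y''$. Condition \eqref{eq:inner} consists of inequalities of the form $y_k\le\gamma(y_j)$. So does the formula for $\sigma$, with at least one of them an equality. Monotone equivariant maps preserve such relations. Hence $y'$ and $y''$ satisfy \eqref{eq:summary} and \eqref{eq:inner} with the primed and doubly primed data.

\emph{Step 4: conclusion.} Take the recorded conditions for all runs, with $z(b_{n+1})=0$. They form an integral system $Mw\le dc$. Its unknowns are $z(b_p),x_p,Y,\sigma,\eta^1,\dots,\eta^4$ for each run. The rows of $M$ have norm bounded in terms of $G$, since the multiplicities and the translation parts of the $\gamma_k$ enter only $c$.

For $d=0$, condition \eqref{eq:fold} forces $\sigma=Y=\eta^j=0$. Then \eqref{eq:outer} and \eqref{eq:state} force the remaining unknowns to vanish, run by run from the right. So $\{w:Mw\le c\}$ is a polytope. By Step 1 and Lemma~\ref{lem:polytope}(1), its semigroup is generated in degrees at most $C^{a(\mfi)}$, with $C=C(G)$.

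If $d>C^{a(\mfi)}$, our solution is therefore a sum of two integral solutions of positive degrees $d'$ and $d''$. Step 3 lifts this to $x=x'+x''$. By Step 2, applied run by run from the right, $x'$ and $x''$ are admissible for $d'\mfm$ and $d''\mfm$. So $(d,x)$ is decomposable.
\end{proof}

\subsection{Reduced words}
Here $\mfi$ is reduced, $K$ is the canonical class of $Z_\mfi$, and $L_\rho$ is the pullback of the ample class of weight $\rho$ on $G/B$. Thus $L_\rho=L_{\mfi,\mfm^\rho}$, where $m^\rho_k=1$ at the last occurrence of each letter and $m_k^\rho=0$ elsewhere. We use the standard formulas \cite{De}, \cite[\S2.2]{BK}
\begin{equation}\label{eq:canonical}
-K\sim L_\rho+\sum X_k,\qquad L_\rho\sim\sum h_kX_k,
\end{equation}
where $h_k$ is the height of the positive coroot $s_{i_n}\cdots s_{i_{k+1}}\be_k^\vee$. A simple reflection changes heights by at most $3$, so $1\le h_k\le3n$.

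By \cite{FO}, $\Delta(L_\rho)$ is the string polytope of a Demazure module of highest weight $\rho$. It is obtained by extending $\mfi$ to a reduced word for $w_0$, setting the new coordinates of the string cone to zero, and imposing $x_k\le A_k$ \cite{Li2}. By \cite[Theorem 3.10]{BZ}, the string cone is defined by integral inequalities in which each coefficient is the mean of two pairings of a simple coroot with weights of a fundamental module of the Langlands dual algebra. Such pairings are at most $6$ in absolute value. Thus $\Delta(L_\rho)$ is defined by integral inequalities whose linear coefficients lie in $[-6,6]$.

\begin{lemma}\label{lem:ball}
The body $\Delta(-K)$ contains the ball with center $\one$ and radius $\delta=1/(18n^{3/2})$.
\end{lemma}

\begin{proof}
Put $h=(h_1,\dots,h_n)$. We first show that $h/2$ is interior to $\Delta(L_\rho)$. Choose $\mfm\ge\mfm^\rho$ such that $\mfm+\mfm^\rho$ satisfies \textbf{(P)}, by taking $m_n,\dots,m_1$ successively large. The class $L_{\mfi,\mfm}-L_\rho$ has a nonzero $B$-eigensection. Its divisor is supported on $\bigcup X_k$, since the complement is a $B$-orbit. So $L_{\mfi,\mfm}\sim\sum c_kX_k$ with $c_k\ge h_k\ge1$, and $c\in\Delta(\mfi,\mfm)\subseteq P(\mfi,\mfm)$.

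Adding $\mfm^\rho$ raises every $A_k$ by $1$. Hence $c$ is interior to $P(\mfi,\mfm+\mfm^\rho)$, which equals $\Delta(L_{\mfi,\mfm}+L_\rho)$ by Theorem~\ref{thm:cube}. For an integer $t$ with $th\ge c$ we have
\[(t+1)L_\rho\sim L_{\mfi,\mfm}+L_\rho+\sum(th_k-c_k)X_k,\]
so $th$ is interior to $(t+1)\Delta(L_\rho)$. As $0\in\Delta(L_\rho)$ and $t/(t+1)\ge1/2$, the point $h/2$ is interior to $\Delta(L_\rho)$.

Each nonconstant defining inequality of $\Delta(L_\rho)$ therefore has slack at least $1/2$ at $h/2$. So $\Delta(L_\rho)$ contains the ball of radius $1/(12\sqrt n)$ about $h/2$. By \eqref{eq:canonical},
\[-3nK\sim2L_\rho+(3n-1)L_\rho+\sum(3n-h_k)X_k.\]
Hence $3n\Delta(-K)\supseteq2\Delta(L_\rho)+3n\one-h$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:reduced}
If $\mfi$ is reduced, then $g(\mfi,\mfm)\le(36\,n^{3/2})^n$ for all $\mfm\in\Z^n_{\ge0}$.
\end{theorem}

\begin{proof}
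First let $\mfm>0$ and $L=L_{\mfi,\mfm}$. For a nonzero section $s$ of $K+L$ we have $\nu(s)+\Delta(-K)\subseteq\Delta(L)$. By Lemma~\ref{lem:ball}, this gives $h^0(K+L)$ lattice points $\nu(s)+\one$, each the center of a ball of radius $\delta$ in $\Delta(L)$.

By Corollary~\ref{cor:cone}, the Ehrhart quasi-polynomial of $\Delta(L)$ is $h^0(dL)$, which equals $\chi(dL)$ for large $d$. By Ehrhart reciprocity, Serre duality and Kodaira vanishing, the number of interior lattice points of $\Delta(L)$ is
\[(-1)^n\chi(-L)=\chi(K+L)=h^0(K+L).\]
So \emph{every} interior lattice point is the center of such a ball.

Now consider a facet of the cone $\mathcal C$, given by a primitive integral inequality $\Lambda(x,\mfm)=\ell(x)+c(\mfm)\ge0$. Take a lattice point with $\Lambda=1$, and add a large multiple of a lattice point in the relative interior of the facet. We obtain an interior lattice point $(x,\mfm)$ of $\mathcal C$ with $\Lambda=1$. Here $\mfm>0$ and $x$ is interior to $\Delta(\mfi,\mfm)$. Since $\Lambda(\,\cdot\,,\mfm)\ge0$ on the ball of radius $\delta$ about $x$, we get $\|\ell\|\le1/\delta$.

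The facet inequalities of $\mathcal C$ define $\Delta(\mfi,\mfm)$ for every $\mfm\ge0$. Lemma~\ref{lem:polytope}(1) with $H=18n^{3/2}$ finishes the proof.
\end{proof}

\section{Vertices with large denominators}\label{sec:lower}

By Lemma~\ref{lem:polytope}(2), it is enough to construct vertices. We do so at points of $P^-$ that are vertices of $P^+$.

\begin{definition}
A \textbf{marking} of $\mfi$ labels each position as \emph{idle}, \emph{free}, \emph{full} or a \emph{test}, and attaches an integer $c_k$ to each test $k$. For each test $k$ we require that $k^-$ exists, and that every $j$ with $k^-\le j<k$ and $\pair{\be_j}{\be_k}\ne0$ is idle.
\end{definition}

A marking defines a linear system with one unknown $\xi_k$ for each free position. Start with $\mu=0$ and read the word from right to left. An idle position does nothing. A free position replaces $\mu$ by $\mu-\xi_k\be_k$. A full position replaces $\mu$ by $s_{i_k}\mu$. A test imposes the equation $\pair{\mu}{\be_k}=c_k$ and then replaces $\mu$ by $s_{i_k}\mu$. A marking of a subword extends to the whole word, with the same system, by making all other positions idle.

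\begin{proposition}\label{prop:marking}
Suppose that the system of a marking has a unique solution $\xi$, and that $\xi\ge0$. Then for some $\mfm>0$ the polytope $\Delta(\mfi,\mfm)$ has a vertex whose free coordinates are the $\xi_k$.
\end{proposition}

\begin{proof}
Consider the equations $x_k=0$ at idle positions and $x_k=A_k$ at full positions and tests. They express $x$ as an integral affine function of its free coordinates. After this substitution, the linear part of $A_k$ is $\pair{\mu}{\be_k}$, where $\mu$ is the weight on arrival at position $k$. Its constant term is an integer depending only on $m_k,\dots,m_n$.

Give the free coordinates the values $\xi$. Then $x_k$ is an integer at every test. Choose $m_n,\dots,m_1$ in turn, as follows. If $l=k^-$ for a test $k$, put $m_l=x_k$. Otherwise take $m_l\ge1$ so large that $A_l\ge1$, that $A_l\ge\xi_l$ if $l$ is free, and that $m_l\ge x_k$ if $l=k^-$. Tests are not idle, so they fall under the second rule and have $x_k\ge1$. Hence $\mfm>0$.

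Under the first rule we have $x_k=A_k=A'_k$, so $x_l=0=A_l$ by \eqref{eq:identity}. All other inequalities of $P^-$ hold by construction, so $x\in\Delta$. Finally, the equations above, together with $x_k=A'_k$ at the tests, define a face of $P^+$ containing $x$. On this face $A'_k=m_{k^-}$ at each test, so the free coordinates satisfy the system of the marking. The face is therefore $\{x\}$, and $x$ is a vertex of $\Delta$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every word $\mfi$ there is $\mfm>0$ with $g(\mfi,\mfm)\ge2^{\lfloor a(\mfi)/10\rfloor}$.
\end{theorem}

\begin{proof}
Let $t=\lfloor a(\mfi)/10\rfloor$, which we may assume positive. Then $\mfi$ has a subword $(i,i,i,j,j,j)^t$ with $i,j$ adjacent. Mark each triple as (idle, test, free), and number the triples from the right. Let $\gamma_s$, $\xi_s$ and $c_s$ be the root, unknown and constant of the $s$-th triple, and put $\kappa_s=-\pair{\gamma_s}{\gamma_{s+1}}$.

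Given its test equation, the $s$-th triple subtracts $(\xi_s+c_s)\gamma_s$ from $\mu$ and leaves $\pair{\mu}{\gamma_s}=-c_s$. Since $\gamma_{s+1}=\gamma_{s-1}$, the system is equivalent to
\[2\xi_1=z_1,\qquad2\xi_{s+1}=\kappa_s\xi_s+z_{s+1},\]
where $z_s+c_s$ is an integer combination of $c_1,\dots,c_{s-1}$. Choose the constants so that $z_1=1$ and all other $z_s$ vanish. The solution is unique and positive, and $\xi_{2t-1}=\frac12(\kappa_1\kappa_2/4)^{t-1}$. As $\kappa_1\kappa_2\in\{1,2,3\}$, its denominator is at least $2^t$. Now apply Proposition~\ref{prop:marking}.
\end{proof}

For reduced words of $w_0$ in type $A_r$ we need an exponent of order $r^2$. We obtain it by placing many independent markings side by side.

\begin{lemma}\label{lem:horner}
Let $1\le q<2^h$. In type $A_4$ there is a marked word of length at most $120h$ whose system has a unique solution. This solution is nonnegative, and one of its entries is $1/q$.
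\end{lemma}

\begin{proof}
We use two kinds of instruction on a weight $\theta$, initially $0$. For a root $\gamma$, the instruction $\mathrm{Add}(\gamma)$ replaces $\theta$ by $\theta+\xi\gamma$ with a new unknown $\xi$. The instruction $\mathrm{Test}(\gamma,c)$ imposes $\pair{\theta}{\gamma}=c$.

Each instruction can be carried out by at most $12$ marked letters, added on the left, while keeping $\mu=w\theta$ for some Weyl group element $w$. Indeed, at most $10$ full letters change $w$ into any element we like. For $\mathrm{Add}(\gamma)$, arrange that $w\gamma=-\al_1$ and add a free letter $1$. For $\mathrm{Test}(\gamma,c)$, arrange that $w\gamma=\al_1$, and add a test letter $1$ and then an idle letter $1$.

Write $\theta=(\theta_1,\dots,\theta_5)$, with roots $\epsilon_i-\epsilon_j$. If $\theta_3=\theta_4=0$ and $j\in\{1,2\}$, then the sequence
\[\mathrm{Add}(\epsilon_3-\epsilon_5),\quad\mathrm{Test}(\epsilon_3-\epsilon_j,0),\quad\mathrm{Add}(\epsilon_2-\epsilon_3),\quad\mathrm{Test}(\epsilon_3-\epsilon_4,0)\]
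forces both new unknowns to equal $\theta_j$. It adds $\theta_j$ to $\theta_2$, keeps $\theta_1$, and restores $\theta_3=\theta_4=0$.

Begin with $\mathrm{Add}(\epsilon_1-\epsilon_5)$, so that $\theta_1=\xi$. Following the binary expansion of $q$, at most $2h$ such sequences produce $\theta_2=q\xi$. End with $\mathrm{Test}(\epsilon_2-\epsilon_4,1)$. Then $\xi=1/q$, and every unknown is a nonnegative multiple of $\xi$. The length is at most $12(8h+2)\le120h$.
\end{proof}

\begin{theorem}\label{thm:lowerA}
There is $c>0$ with the following property. For all large $r$, and every reduced word $\mfi$ of $w_0$ in type $A_r$, some $\mfm>0$ has $g(\mfi,\mfm)\ge2^{cn}$, where $n=r(r+1)/2$.
\end{theorem}

\begin{proof}
We claim that $\mfi$ contains as a subword every walk which starts at a letter $j$ and takes at most $\min\{j-1,r-j\}$ steps $\pm1$. Give the grid $\{0,\dots,r-j\}\times\{0,\dots,j-1\}$ the product order, and label $(p,q)$ by $j+p-q$. Its linear extensions give exactly the reduced words of a fully commutative element, the rectangular Grassmannian permutation \cite{Stem}. By the subword property of the Bruhat order, one of them is a subword of $\mfi$. The walk is a chain in the grid, which proves the claim.

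Put $h=\lfloor r/1500\rfloor$. For large $r$ there are $h$ distinct primes between $2^{h-1}$ and $2^h$, and there are $h$ distinct blocks $\{5s+1,\dots,5s+4\}$ inside $[r/3,2r/3]$. Assign one prime to each block, and write the marked word of Lemma~\ref{lem:horner} for that prime in the letters of the block. This word is a subword of a walk with at most $360h\le r/3-1$ steps, and hence of $\mfi$.

Roots in different blocks are orthogonal. So these markings combine into one marking of $\mfi$, whose system is the disjoint union of theirs. By Proposition~\ref{prop:marking}, for some $\mfm>0$ there is a vertex whose denominator is divisible by all $h$ primes. Hence $g(\mfi,\mfm)\ge2^{h(h-1)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:A2}
Let $G=SL(3,\C)$ and $\mfi=(1,2,1)$. By Lemmas~\ref{lem:crystal}(4) and~\ref{lem:sandwich}, $\Delta=P^+$ for every $\mfm$. Explicitly, $\Delta$ is given by
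\[0\le x_3\le m_3,\qquad x_2\ge0,\qquad-m_1\le x_2-x_3\le m_2,\qquad0\le x_1\le m_1+m_3+x_2-2x_3.\]
The first three conditions define a lattice polytope of dimension at most two, so its semigroup is generated in degree one. On it $A_1\ge0$ by \eqref{eq:identity}, and Lemma~\ref{lem:polytope}(3) gives $g(\mfi)=1$. By contrast, $\Delta=P$ holds only for $m_1\ge m_3$.

For the list $\mfm=(0,1,1)$ considered in \cite[\S4]{HY}, the polytopes $\Delta$ and $P$ differ but have the same eight lattice points. So $d=1$ cannot be allowed in Theorem~\ref{thm:cube}(d).
\end{example}

\begin{example}\label{ex:half}
Suppose a letter occurs three times in $\mfi$. The marking (idle, test, free) with constant $-1$ gives $\xi=1/2$, so $g(\mfi)\ge2$. For instance, take $G=SL(4,\C)$, $\mfi=(1,2,1,3,2,1)$ and $\mfm=\one$. Then $(0,0,1,0,0,\frac12)$ is a vertex of $\Delta$.

In type $B_2$, take the reduced word $(i,j,i,j)$ with $\pair{\al_j}{\al_i}=-2$. The marking (idle, idle, test, free) with constant $1$ again gives $\xi=1/2$.
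\end{example}

These examples identify the groups for which \textbf{(P)} can simply be dropped from the generation statement of \cite{HY}.

\begin{corollary}\label{cor:groups}
The semigroup $S(\mfi,\mfm)$ is generated in degree one for all reduced words $\mfi$ and all $\mfm\in\Z^n_{\ge0}$ if and only if every simple factor of $G$ has type $A_1$ or $A_2$.
\end{corollary}

\begin{proof}
In types $A_1$ and $A_2$, a reduced word either has distinct letters, and so satisfies \textbf{(P)}, or is covered by Example~\ref{ex:A2} up to symmetry. For a product of groups, $\Delta$ is the product of the bodies of the factors, and this preserves generation in degree one. Types $A_3$ and $B_2$ are excluded by Example~\ref{ex:half}. In every other simple type $w_0$ has length greater than $2r$, so some letter occurs three times in its reduced words.
\end{proof}

\end{document}
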